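\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\cA}{\mathcal A}

\title{On the classical, virtual and total crossing numbers of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The classical and the virtual crossing number of a virtual knot cannot
in general be attained by one diagram. We construct an infinite family
of knots whose total crossing number exceeds the sum of these two
numbers by a fixed proportion. This answers a question of Fenn,
Kauffman and Manturov. For flat virtual knots we prove the opposite:
every diagram can be smoothed to a minimal one, so the two numbers are
attained together and the virtual crossing number is computable. As
applications, we determine the virtual crossing number of every virtual
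knot having a diagram without small faces, and show that computing it
is NP-hard.
\end{abstract}

\section{Introduction}

This paper is concerned with the relation between the three crossing
numbers of a virtual knot $K$. Let $C(K)$, $V(K)$ and $T(K)$ be the
least number of classical crossings, of virtual crossings, and of
crossings of both kinds, in a diagram of $K$. Clearly
\begin{equation}\label{basic}
T(K)\ge C(K)+V(K),
\end{equation}
with equality exactly when some diagram attains both $C(K)$ and $V(K)$.
The problem list of Fenn, Kauffman and Manturov \cite{FKM} asks whether
equality always holds, and for which classes of knots $V$ can be found
by an algorithm.
\bigbreak

Most work on $V$ consists of lower bounds. Dye and Kauffman \cite{DK}
and Miyazawa \cite{Mi} obtained one from the arrow polynomial. Dye,
Kauffman and Manturov \cite{DKM} lifted it to a categorification of
that polynomial, which they also used to bound $C$. Other bounds appear
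in \cite{AM,ST}. All of these are at most linear in $C$. Manturov
\cite{Ma1} showed that $V$ can be quadratic in $C$. His argument rests
on the fact that an irreducibly odd diagram occurs as a smoothing of
every equivalent diagram. Lower bounds leave open where one should look
for a diagram that attains $V$, and the natural guess is to look among
the diagrams with fewest classical crossings.
\bigbreak

We show that this guess is wrong. Theorem \ref{main} gives a constant
$\varepsilon>0$ and virtual knots $K_1,K_2,\dots$ such that
\begin{equation}\label{gap}
T(K_m)\ge (1+\varepsilon)\bigl(C(K_m)+V(K_m)\bigr),
\end{equation}
and such that every diagram of $K_m$ with $C(K_m)$ classical crossings
has at least $V(K_m)+2m$ virtual crossings. The cause is an alternating
triangle, to which the third Reidemeister move does not apply. Three
further strands run beside its sides. Pushing them over the triangle
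creates classical crossings, but it allows another part of the knot to
be laid across the triangle with fewer virtual crossings.
\bigbreak

For flat virtual knots every triangle can be moved, and there the guess
is right. Theorem \ref{flat} says that every diagram of a flat knot has
a smoothing which is a minimal diagram of the same flat knot. Thus, for
flat knots, the principle used in \cite{Ma1} needs no parity
hypothesis. It follows that \eqref{basic} is an equality, and that $V$
is computable, for all flat knots.
\bigbreak

Several of our tools have earlier sources. Following a smoothing through
a third move is a technique of Truemper \cite{Tr} and Neumann-Coto
\cite{NC}; see also \cite{CCE}. Making a diagram rigid by small
insertions is an idea from \cite{Ma1}. The labels of Section 4 are a
form of homological parity \cite{IMN}, and Lemma \ref{triple} uses
Milnor's triple linking number, studied for virtual links in \cite{DK2}.

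\section{Diagrams, ribbon graphs and surfaces}

A {\em ribbon graph} is a graph with a cyclic order of the half-edges
at each vertex. Circles without vertices are allowed as components. A
{\em drawing} is a generic immersion in the oriented sphere which
respects the cyclic orders. We write $\crn(G)$ for the least number of
double points in a drawing of $G$. Self-crossings of a single edge can
always be removed without creating new double points.

A virtual diagram is a drawing of a $4$-valent ribbon graph, its
{\em shadow}, with a choice of overpass at each vertex. The double
points are the virtual crossings. Changing the drawing does not change
the knot. Thickening a shadow and capping its boundary circles with
discs, the {\em faces}, gives its {\em Carter surface}. Sides of a face
are counted with multiplicity.

A {\em flat knot} is a class of shadows of knot diagrams under the
Reidemeister moves with overpasses ignored. The numbers $C,V,T$ are
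defined for flat knots as above. A shadow is {\em minimal} if it has the
fewest vertices in its class. We call a first or second move
{\em decreasing} or {\em increasing} according to its effect on the
number of vertices. A decreasing move removes a monogon or a bigon face.
\bigbreak

We use the following known results.

\begin{enumerate}
\item[(F1)] Every shadow of a flat knot can be made minimal by third
moves and decreasing moves. Any two minimal shadows of a flat knot are
related by third moves \cite{HS,Ca,Fr}; see also \cite[Section 3]{Ch}.

\item[(F2)] Let $\gamma,\gamma_0$ be homotopic generic closed curves on
a closed oriented surface, where $\gamma_0$ has the fewest crossings in
its homotopy class. Then $\gamma$ can be turned into $\gamma_0$ by
isotopy of the surface, third moves and decreasing moves
\cite{HS,dGS,Pa}.

\item[(F3)] Suppose that the Carter surfaces of two diagrams of a
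virtual knot both have the least possible genus. Then the surfaces can
be identified by an orientation-preserving homeomorphism so that the
diagrams are related by isotopy and Reidemeister moves on the surface
\cite{Ku}.

\item[(F4)] In any diagram of a virtual knot, one can make some
(possibly none) of the classical crossings virtual so as to obtain a
diagram of the same knot whose Carter surface has the least possible
genus \cite{Ma2}; see also \cite{BR}.
\end{enumerate}

To {\em smooth} a vertex is to delete it and join its four half-edges
in two adjacent pairs. Write $H\preceq G$ if $H$ is obtained from $G$ by
smoothing some vertices and erasing some circles without vertices. This
can be done within any drawing, so
\begin{equation}\label{mono}
H\preceq G\quad\Longrightarrow\quad \crn(H)\le\crn(G).
\end{equation}

To {\em insert a clasp} at a vertex is to replace it, inside a small
disc, by two vertices which bound a bigon. This adds no double points
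to a drawing, and it is undone by a smoothing. So it does not change
$\crn$. If two different link components cross at the vertex, the clasp
merges them.

\section{The virtual crossing number of a flat knot}

\begin{lm}\label{third}
Let $G,G'$ differ by a third move, and let $H\preceq G$ be a minimal
shadow of a flat knot. Then some minimal shadow $H'$ of the same flat
knot satisfies $H'\preceq G'$.
\end{lm}

\begin{proof}
Outside the disc of the move, smooth $G'$ in the same way as $G$. If no
vertex of the triangle is smoothed in forming $H$, we obtain a shadow
$H'$ which differs from $H$ by a third move.

Otherwise, number the six ends around the disc so that the vertices of
the triangle are adjacent to the pairs $12$, $34$, $56$. Call the
smoothing of such a vertex {\em closed} if it joins its pair of ends,
and {\em open} otherwise. Since $H$ has no monogon or bigon, the tangle
left in the disc is one of the following.

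\begin{enumerate}
\item One vertex is smoothed. A closed smoothing would leave a bigon.
An open one leaves two disjoint arcs, each crossed once by a third arc
which joins opposite ends. All three such tangles occur.

\item Two vertices are smoothed. Two closed smoothings would leave a
monogon. The other choices leave a single crossing and a separate arc
which joins adjacent ends. This arc is $12$, $34$ or $56$ if one
smoothing is closed, and $23$, $45$ or $61$ if both are open. All six
such tangles occur.

\item Three vertices are smoothed. After erasing a possible circle we
have a crossingless matching. All five occur: $\{23,45,61\}$ with no
closed smoothing, $\{12,34,56\}$ with two, and the other three with one.
\end{enumerate}

This set of fourteen tangles is invariant under the rotation
$i\mapsto i+1$, which takes the triangle of $G$ to that of $G'$. So the
same tangle can be obtained from $G'$, and $H\preceq G'$.
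\end{proof}

\begin{thm}\label{flat}
For every shadow $G$ of a flat knot $\alpha$ there is a minimal shadow
$H$ of $\alpha$ with $H\preceq G$. Consequently
$$V(\alpha)=\min\{\crn(H): H\mbox{ a minimal shadow of }\alpha\},
\qquad T(\alpha)=C(\alpha)+V(\alpha),$$
and there is an algorithm which computes $V(\alpha)$ from any diagram.
\end{thm}

\begin{proof}
Take a sequence $G=G_0,\dots,G_k$ as in (F1), with $G_k$ minimal. We
show by descending induction on $i$ that $H_i\preceq G_i$ for some
minimal shadow $H_i$ of $\alpha$. Put $H_k=G_k$. A decreasing move is
achieved by smoothing the vertices it removes, so across such a move we
keep $H_i=H_{i+1}$. Across a third move we use Lemma \ref{third}.

The two formulas follow from \eqref{mono}. Only finitely many shadows
can be reached from $G$ by third moves and decreasing moves, and by
(F1) they include all the minimal ones. Finally, $\crn(H)\le j$ can be
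decided by trying all ways of inserting at most $j$ double points and
testing whether the resulting ribbon graph has genus zero.
\end{proof}

\section{Beads, labels and triples of lifts}

This section provides the means of controlling arbitrary diagrams of
the knots constructed below.

\subsection{Beads}

To put a {\em bead} on an edge, cut the edge into two ends, called
{\em in} and {\em out}. Insert two vertices $u,v$ joined by three edges
$e,a,b$, with cyclic orders
$$(\mathit{in},b,e,a)\ \mbox{ at }u,\qquad
(e,\mathit{out},a,b)\ \mbox{ at }v.$$
This is one half of the flat Kishino diagram. It can be drawn in a small
disc with one double point: $e$ continues the original edge, $a$ runs
above it, and $b$ starts below, crosses $e$, and enters $v$ from above.

Going straight through the vertices, one traverses
$\mathit{in},e,a,b,\mathit{out}$. So a bead creates no new link
component. The face boundaries which enter the bead are
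\begin{equation}\label{walks}
\mathit{in},b,e,a,b,e,\mathit{out}
\qquad\mbox{and}\qquad \mathit{out},a,\mathit{in}.
\end{equation}
They account for all eight corners. Hence a bead creates no new face,
and it adds at least two sides to the face on either side of the edge.

\begin{lm}\label{bead}
If $G^*$ is obtained by putting $\beta$ beads on the edges of a ribbon
graph $G$, then $\crn(G^*)=\crn(G)+\beta$.
\end{lm}

\begin{proof}
We have just seen the upper bound. The edges $e,a,b$ have the same
cyclic order at $u$ and at $v$, so they form a ribbon graph of genus
one. Therefore two different edges among them cross in every drawing.
Deleting the edges $a,b$ of all beads removes at least $\beta$ double
points and leaves a drawing of $G$.
\end{proof}

\subsection{Labels}

Let $G$ be the shadow of a knot diagram with beads, and let $\Sigma$ be
its Carter surface. Call the edges $e$ and $b$ of every bead
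{\em marked}. By \eqref{walks}, a marked edge $f$ has the same face on
both sides. So there is a closed curve $\sigma_f\subset\Sigma$ which
meets $G$ exactly once, transversely, at the midpoint of $f$. These
midpoints cut the circle parametrising $G$ into arcs, which we call
{\em gaps}. Sets of gaps are added modulo $2$.

Let $\gamma$ be any generic closed curve on $\Sigma$ homotopic to $G$.
A crossing $p$ divides $\gamma$ into two loops. Let $h$ be one of them.
The {\em label} $S(p)$ is the set of gaps whose two bounding marked
edges $f,f'$ satisfy
$$\sigma_f\cdot h\ne\sigma_{f'}\cdot h \pmod 2.$$
Since $\sigma_f\cdot\gamma=1$ for all $f$, the label depends only on
the class $[p]$ of $h$ in $H_1(\Sigma;{\bf Z}_2)/\langle\gamma\rangle$.
This class is the same for both loops.

By a {\em lift} of $\gamma$ we mean a complete lift to the universal
cover of $\Sigma$, parametrised by the real line up to translation.

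\begin{lm}\label{labels}
Labels have the following properties.
\begin{enumerate}
\item For $\gamma=G$, the label of $p$ is the sum of the two gaps which
pass through $p$.
\item A crossing which survives a move on $\Sigma$ keeps its label.
\item The crossing of a first move has empty label. The two crossings of
a second move have equal labels. The three labels of a third move have
empty sum.
\item A self-crossing of a lift projects to a crossing with empty label.
Two crossings between the same two lifts project to crossings with equal
labels.
\end{enumerate}
\end{lm}

\begin{proof}
For $\gamma=G$ we have $\sigma_f\cdot h=1$ exactly when $h$ contains
$f$. This gives (1). A move changes the loops of a surviving crossing by
a homotopy, which gives (2). Next, consider a closed path along $\gamma$
which changes branch at the crossings $p_1,\dots,p_k$. Its class in
$H_1(\Sigma;{\bf Z}_2)/\langle\gamma\rangle$ is $[p_1]+\dots+[p_k]$,
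because a mod $2$ chain in a circle is determined by its boundary up to
adding the whole circle. If the path is null-homotopic, the labels of
the $p_i$ therefore sum to zero. This gives (3) and (4).
\end{proof}

\subsection{Triples of lifts}

Let $\Sigma$ be a closed hyperbolic surface, and let $D$ be an oriented
knot diagram on $\Sigma$ whose homotopy class is nontrivial and is not
a proper power. A lift of $D$ is determined by its two endpoints at
infinity, and these are unchanged by homotopy. Different lifts have no
common endpoint, so they cross finitely often. If $D'$ is homotopic to
$D$, we match the lifts of $D$ and $D'$ by their endpoints.

\begin{lm}\label{triple}
Let $D,D'$ be related by isotopy and Reidemeister moves on $\Sigma$.
Suppose that three distinct lifts $x,y,z$ cross pairwise exactly once,
both in $D$ and in $D'$. Suppose also that in $D$ we have $x$ over $y$,
$y$ over $z$, and $z$ over $x$. Then $y$ meets $x$ and $z$ in the same
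order in $D'$ as in $D$.
\end{lm}

\begin{proof}
Forget all other lifts. Colour the arcs of $x,y,z$ by elements of the
free nilpotent group of class two on generators $X,Y$. Begin with the
colours $X,Y,1$ near the initial ends. On passing under an arc of colour
$g$ at a crossing of sign $s$, replace the current colour $h$ by
$g^{-s}hg^s$. Conjugation depends only on $g$ modulo the centre, that is,
only on which line passes over. So the colouring is well defined, and
self-crossings change no colours.

Let $\lambda$ be the ordered product of the elements $g^s$ over the
undercrossings of $z$. Only finitely many factors are nontrivial. This is
the image of the Wirtinger longitude of $z$, so it is unchanged by a
Reidemeister move. A move on $\Sigma$ lifts to a family of disjoint
moves. All but finitely many of them involve at most one of our three
lines, and these have no effect. Hence $\lambda$ is the same for $D$
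and $D'$.

The exponent sum of $Y$ in $\lambda$ is the signed number of crossings
of $y$ over $z$. Permuting the roles of the lines, we see that each pair
has the same overpass in $D'$ as in $D$. In both diagrams, then,
$\lambda=Y^{\pm1}$ if $y$ meets $z$ first, and
$\lambda=(Y[Y,X]^{\pm1})^{\pm1}$ if $y$ meets $x$ first. These values
are different.
\end{proof}

\section{Knots with $T>C+V$}

\subsection{The construction}

Let $a_0,a_1,a_2$ be equally spaced points on the equator of the unit
sphere, so that $a_0+a_1+a_2=0$. Consider the six circles
$$A_i=\{x: x\cdot a_i=-0.01\},\qquad B_i=\{x: x\cdot a_i=-0.02\}
\qquad(i=0,1,2).$$
Each of $A_i,B_i$ separates $a_i$ from the other two points. Call the
side containing $a_i$ its {\em near side}. Since $\sum_i x\cdot a_i=0$,
we have the following property.

\begin{enumerate}
\item[($*$)] The near sides of $A_0,A_1,A_2$ cover the sphere, and the
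near side of $A_i$ is contained in the near side of $B_i$.
\end{enumerate}

Let $\theta$ be the graph formed by the three meridians from pole to
pole through $a_0,a_1,a_2$, perturbed into general position. Let
$\theta'$ be a nearby copy which meets $\theta$ only near the poles.
Near each pole, join the trivalent vertices of $\theta$ and $\theta'$
by a {\em short edge}. Declare the points of the northern hemisphere
where $\theta\cup\theta'$ crosses one of the six circles to be double
points. Declare all other intersections to be vertices. This is a
drawing of a connected $4$-valent ribbon graph $G$.

The northern hemisphere, with the six arcs of the $A_i$ and $B_i$ and
without $\theta\cup\theta'$, is a planar tangle in $G$. We call it the
{\em disc}. It has twelve vertices. Now modify $G$ as follows.

\begin{enumerate}
\item Insert clasps at vertices outside the disc until there is only one
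link component. This is possible because $\theta\cup\theta'$ with its
short edges is connected and meets all six circles in the southern
hemisphere.

\item Put two beads on every edge not contained in the disc, placing
them outside the disc.

\item In the disc, let $A_0$ pass over $A_1$, $A_1$ over $A_2$, and $A_2$
over $A_0$. Put $B_0,B_1,B_2$ at three different heights above all the
$A_i$. Choose the remaining overpasses arbitrarily.
\end{enumerate}

Let $n$ be the number of vertices and $\beta$ the number of beads of the
result. Cut it open between the two beads of one short edge, to get a
long knot diagram $L$. Let $D_m$ be the closure of the concatenation of
$m$ copies of $L$, called {\em blocks}, and let $K_m$ be the virtual
knot it represents.

\begin{lm}\label{upper}
$V(K_m)\le(14+\beta)m$.
\end{lm}

\begin{proof}
Project the northern hemisphere orthogonally to the unit disc. The six
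arcs become chords. Replace the chord $B_i$ by the broken line $B_i'$
with the same endpoints and with one corner, at $a_i/2$. As the $B_i$
lie at separate heights above the other arcs, this is an isotopy of the
tangle.

Let $p=0.03\,a_0$, and consider the three segments $pa_i$. The side of
$B_i'$ not containing $a_i$ is convex. It contains $p$ and the other two
points $a_j$. So $B_i'$ meets $pa_i$ once and misses the other two
segments. Since $p\cdot a_0=0.03$ and $p\cdot a_1=p\cdot a_2=-0.015$,
the segment $pa_0$ meets no $A_i$, the segment $pa_1$ meets only
$A_0,A_1$, and the segment $pa_2$ meets only $A_0,A_2$. There are seven
intersections in all.

Redraw the northern part of $\theta\cup\theta'$ along these segments, in
general position. This uses $14$ virtual crossings. Clasps and
concatenation need no further virtual crossings, and each bead needs one.
\end{proof}

An {\em arrangement} $\cA$ is a system of six arcs obtained from the
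shadow of the disc by third moves. Call it {\em good} if $A_1$ meets
$A_0$ and $A_2$ in the original order. Let $L(\cA)$ be the shadow of $L$
with $\cA$ substituted for its disc. We regard it as a ribbon graph with
two free ends.

\begin{lm}\label{lower}
If $\cA$ is good, then $\crn(L(\cA))\ge16+\beta$.
\end{lm}

\begin{proof}
Place $\cA$ in the northern hemisphere. With the six southern arcs it
forms a plane graph $P$, which is a union of six simple closed curves.
We still call them $A_i,B_i$. Three simple arcs with given ends which
cross pairwise once have two possible positions in a disc, and the order
of the crossings along one arc tells them apart. So the curves $A_i$ are
in their original position, up to an isotopy of the northern hemisphere
fixing the equator. Third moves keep $A_i$ and $B_i$ disjoint. Hence
($*$) holds for $P$.

By Lemma \ref{bead}, and by smoothing the clasps, it suffices to show
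that every drawing of the ribbon graph $P\cup\theta\cup\theta'$ has at
least $16$ double points. Fix a drawing. Let $W$ be the set of edges of
$P$ which have a double point with $\theta$. We shall prove that
$|W|\ge8$. The same argument applies to $\theta'$, which has no edge in
common with $\theta$.

Let $F_i$ be the face of the plane graph $P$ containing $a_i$. We claim
that the edges dual to $W$ connect $F_0,F_1,F_2$. If not, some union $R$
of faces contains $F_i$, omits $F_j$, and has no edge of $W$ in its
boundary. Let $z$ be the cycle of $\theta$ formed by its meridians
through $a_i$ and $a_j$. The southern half of $z$ runs from $F_i$ to
$F_j$. So $z$ and the mod $2$ cycle $\partial R$ cross at an odd number
of vertices of the ribbon graph. In a drawing on the sphere they cross
an even number of times in total. Thus they have a double point,
contrary to the choice of $R$.

It follows that there are three edge-disjoint dual paths, possibly
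trivial, from some face $F$ to $F_0,F_1,F_2$, using only edges dual to
$W$. Each of the six curves separates $F$ from two of the $F_i$ if $F$
is on its near side, and from one of them otherwise. By ($*$), the face
$F$ is on the near sides of both $A_i$ and $B_i$ for some $i$. Therefore
$|W|\ge6+2=8$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
For every $m\ge1$ we have $C(K_m)=nm$. Every diagram of $K_m$ with $nm$
classical crossings has at least $V(K_m)+2m$ virtual crossings. Moreover,
$$T(K_m)\ \ge\ C(K_m)+V(K_m)+\frac{2m}{129+8\beta}.$$
In particular, \eqref{gap} holds with a constant $\varepsilon>0$
independent of $m$.
\end{thm}

The proof has four parts. The main step is to show that a diagram with
few extra classical crossings contains most of the blocks, each with a
good arrangement in its disc.
\bigbreak

\noindent{\bf Part 1. The diagram $D_m$ is minimal.}

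Let $\Sigma$ be the Carter surface of $D_m$. Form the graph $\Gamma$
whose vertices are the gaps of $D_m$, and which has one edge for each
crossing, joining the two gaps through it. The two beads on an edge
contribute a path of length four whose interior vertices have degree
two. Any other gap contains either a whole arc of one disc, or a single
passage through a crossing which is in no disc and no bead. So $\Gamma$
is obtained from a disjoint union of single edges and of $m$ copies of
$K_{2,2,2}$, one for each disc, by attaching paths of length four. Thus
$\Gamma$ is a simple graph, and each of its triangles comes from one
disc. By Lemma \ref{labels}(1):

\begin{enumerate}
\item[($**$)] The labels of the crossings of $D_m$ are distinct
two-element sets. Three of them have empty sum only if the crossings lie
in one disc.
\end{enumerate}

Third moves preserve the Carter surface and the labels. By ($**$) and
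Lemma \ref{labels}(3), no decreasing move is possible after any sequence
of third moves. By (F1) the shadow of $D_m$ is minimal, so $C(K_m)=nm$.
In particular, this shadow has the fewest crossings in its homotopy class
on $\Sigma$. By (F4), the genus of $\Sigma$ is the least possible for
$K_m$.

This genus is at least two, because each bead has genus one. The homotopy
class of $D_m$ is nontrivial and is not a proper power, because a curve
$\sigma_f$ meets $D_m$ once. So we are in the setting of Lemma
\ref{triple}.
\bigbreak

\noindent{\bf Part 2. Most blocks survive in an arbitrary diagram.}

Take any diagram of $K_m$, with $t$ crossings in total. Applying (F4)
does not change $t$, and gives a diagram $E$ of least genus. Suppose that
$E$ has $nm+r$ classical crossings. By (F3), we may regard $E$ as a
diagram on $\Sigma$ related to $D_m$ by Reidemeister moves. By (F2), the
shadow of $E$ is obtained from that of $D_m$ by isotopy, third moves and
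increasing moves. Along this sequence the $nm$ {\em old} crossings
persist, and $r$ {\em new} crossings are created.

Call a block {\em spoiled} if some new crossing $q$ with $|S(q)|\le4$ has
in its label a gap meeting that block. A gap meets at most two blocks, so
at most $8r$ blocks are spoiled.

At each stage of the sequence, consider the ribbon graph obtained by
making all new crossings virtual. It changes only at a third move
involving at least two old crossings. There are two cases.

\begin{enumerate}
\item The move involves two old crossings $p,p'$ and a new crossing $q$.
Its effect is to interchange two consecutive passages of the curve,
through $p$ and through $p'$. By Lemma \ref{labels}, we have
$S(q)=S(p)+S(p')$. By ($**$), this set has at most four elements and
meets both $S(p)$ and $S(p')$. So $p$ and $p'$ both belong to spoiled
blocks.

\item The move involves three old crossings. By ($**$) they belong to
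one disc, and the move is also a third move on the ribbon graph of old
crossings.
\end{enumerate}

By induction along the sequence, each unspoiled block remains a subgraph
of the form $L(\cA)$. Indeed, moves of the first kind do not affect it.
For a move of the second kind in this block, the sides of the triangle
carry no beads, so they are edges inside the disc, and the move just
changes the arrangement.

Let $G_E$ be the ribbon graph of old crossings at the end of the sequence.
We have found in $G_E$ at least $m-8r$ edge-disjoint subgraphs of the
form $L(\cA)$.
\bigbreak

\noindent{\bf Part 3. The surviving arrangements are good.}

Fix an unspoiled block and a lift of its disc to the universal cover. Let
$x,y,z$ be the lifts of $D_m$ through the arcs $A_0,A_1,A_2$ of this
lifted disc. They are distinct by Lemma \ref{labels}(4). Follow them, and
their three crossings, along the sequence of Part 2.

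We claim that any two of them cross only once, both in $D_m$ and in $E$.
Let $\tilde p$ be the given crossing of two of them, lying over the old
crossing $p$. By Lemma \ref{labels}(4), any other crossing of this pair
lies over a crossing with label $S(p)$. No other old crossing has this
label, by ($**$). No new crossing has it, since the block is unspoiled.
So the second crossing is $g\tilde p$ for a deck transformation $g\ne1$,
and $g$ preserves the pair of lifts. Then $g^2$ fixes four points at
infinity. Hence $g^2=1$, which is impossible in a surface group.

By Lemma \ref{triple}, the line $y$ meets $x$ and $z$ in the same order in
$E$ as in $D_m$. During the sequence these two crossings never pass a
crossing of a bead. So their order along $y$ is their order along the arc
$A_1$ of the arrangement. Hence the final arrangement is good.
\bigbreak

\noindent{\bf Part 4. Counting crossings.}

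Making the new crossings of $E$ virtual gives a drawing of $G_E$ with
$t-nm$ double points. By Parts 2 and 3 and Lemma \ref{lower},
$$t-nm\ \ge\ (m-8r)(16+\beta).$$
With Lemma \ref{upper}, this gives
\begin{equation}\label{one}
t-C(K_m)-V(K_m)\ \ge\ 2m-8r(16+\beta).
\end{equation}
If the diagram we started from has $nm$ classical crossings, then $r=0$,
and \eqref{one} is the second assertion of the theorem.

In general $E$ has at least $V(K_m)$ virtual crossings, so
\begin{equation}\label{two}
t-C(K_m)-V(K_m)\ \ge\ r.
\end{equation}
Adding $8(16+\beta)$ times \eqref{two} to \eqref{one} gives the stated
bound on $T(K_m)$. Since $C(K_m)+V(K_m)\le(n+14+\beta)m$, inequality
\eqref{gap} follows. This proves Theorem \ref{main}. \qed

\section{Applications}

Every diagram of a virtual knot $K$ is also a diagram of its underlying
flat knot $\overline K$. So $V(K)\ge V(\overline K)$, and by Theorem
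\ref{flat} this lower bound is computable. In the following case it is
exact.

\begin{thm}\label{exact}
Suppose that a virtual knot $K$ has a diagram whose shadow $G$ has no face
with fewer than four sides. Then $G\preceq G'$ for the shadow $G'$ of
every diagram of $K$. Hence $C(K)$ is the number of vertices of $G$,
$V(K)=V(\overline K)=\crn(G)$, and $T(K)=C(K)+V(K)$.
\end{thm}

\begin{proof}
No third move or decreasing move applies to $G$. By (F1), it is the only
minimal shadow of $\overline K$. Now apply Theorem \ref{flat} and
\eqref{mono}.
\end{proof}

For comparison, a state of a diagram with $c$ classical crossings has at
most $2c$ cusps. So the bounds on $V(K)$ from the arrow polynomial and its
homology \cite{DK,DKM} never exceed $C(K)$. Theorem \ref{exact} has no such
limit, and it transfers the whole crossing number problem for ribbon
graphs to virtual knots.

\begin{thm}
Given a diagram of a virtual knot $K$ and an integer $j$, it is NP-hard to
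decide whether $V(K)\le j$. The same holds for $T$, and for flat knots.
\end{thm}

\begin{proof}
Deciding whether $\crn(H)\le k$ for a ribbon graph $H$ is NP-complete
\cite{PSS}. We may assume that $H$ is connected, since joining its
components by bridges does not change $\crn$. We may also assume that $k$
is polynomially bounded in the size of $H$, since $\crn(H)$ is. Put $N=4k$.

Replace each edge of $H$ by two parallel edges, to get $H_2$. Then
$\crn(H_2)=4\crn(H)$. The upper bound is clear. For the lower bound, take
an optimal drawing of $H_2$ and keep one edge of each pair at random. Each
double point survives with probability at most $1/4$.

Now surround each vertex of $H_2$ by $2N+1$ concentric circles, which cross
its half-edges at new vertices. Delete the vertex itself and join the loose
ends in consecutive pairs. This gives a connected $4$-valent ribbon graph
$G$ with $\crn(G)\le\crn(H_2)$. In a drawing of $G$ with at most $N$ double
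points, one circle around each former vertex has no double point. This
circle is embedded, and by the cyclic orders the parts of $G$ inside and
outside it are drawn on opposite sides. Contract its inner side to a point,
and delete the remaining circles. Doing so at each vertex gives a drawing of
$H_2$ with at most $N$ double points. So $\crn(G)\le N$ if and only if
$\crn(H)\le k$.

Insert clasps in $G$ until it has one link component. Then put two beads on
every edge, using $\beta'$ beads in all, and choose overpasses arbitrarily.
Every face now has at least four sides. By Theorem \ref{exact} and Lemma
\ref{bead}, the resulting knot satisfies
$$V(K)=V(\overline K)=\crn(G)+\beta'.$$
Both $T(K)$ and $T(\overline K)$ exceed this by the number of vertices. The
construction takes polynomial time.
\end{proof}

\section{Open questions}

We have not shown that $V$ is computable for all virtual knots. Theorem
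\ref{main} rules out the method that works for flat knots, which is to
examine only the diagrams with fewest classical crossings. Is there a
computable function $f$ such that $V(K)$ is always attained by a diagram
with at most $f(C(K))$ classical crossings?
\bigbreak

By (F4), both $C$ and $T$ are attained on diagrams of least genus. The
diagrams in Lemma \ref{upper} also have least genus, so our examples do not
decide whether the same is true of $V$.
\bigbreak

The diagrams $D_m$ are composite and are not alternating. Does $T=C+V$ hold
for alternating virtual knots? Finally, is the ratio $T/(C+V)$ bounded on
nontrivial virtual knots?

\end{document}
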